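\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gT}{\mathfrak{T}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Uniform Analyticity\\ for Matrix Models\\ with Higher Order Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krajewski, Rivasseau and Sazonov proved that the \emph{loop vertex expansion} of the Hermitian matrix model with interaction $\lambda\Tr H^{2p}$ converges absolutely in a pacman domain, \emph{uniformly in the matrix size $N$}. We give a short proof of their theorem. It starts from the observation that the underlying change of variables has a derivative with positive real part. The Schwarz lemma then controls the gradient of the action, and Cauchy's inequality controls every tree amplitude. All constants are explicit, and the proof extends to real symmetric and quaternionic matrices.
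\end{abstract}

\section{Introduction}

The loop vertex expansion (LVE) writes the free energy of a matrix model as a convergent sum over trees. Rivasseau introduced it for quartic interactions \cite{R07} (see also \cite{GK}), and later found a representation suited to scalar interactions of any even order \cite{R18}. Krajewski, Rivasseau and Sazonov extended this representation to complex matrices \cite{KRS1}, and then by a simpler method to Hermitian and real symmetric matrices \cite{KRS2}. Subsequent work treats sources and cumulants \cite{R25} and variational expansions \cite{Saz,R26}. To our knowledge the argument of \cite{KRS2} has remained the simplest proof of its main theorem.

That argument computes all derivatives of a loop vertex. It sorts them into two kinds of corner operators, integrated along keyhole contours, and balances the growth and decay of these operators using estimates on the Fuss-Catalan function taken from \cite{R18}. The tree with a single vertex needs a separate integration by parts, which produces five terms.

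Here we bound the \emph{same amplitudes}, for the same range of $\arg\lambda$, while computing \emph{only the first derivative} of the action. The change of variables $h$ which makes the model Gaussian satisfies $\re h'>0$ on a wide strip. Its divided differences are averages of $h'$, so they also have positive real part, and the Schwarz lemma bounds their logarithmic derivatives. As a result the gradient of the action is small in operator norm on a complex neighborhood of the Hermitian matrices, whose width does not depend on $N$. Cauchy's inequality takes care of all higher derivatives. Large field asymptotics, corner operators and the Fa\`a di Bruno formula are no longer needed, and the one-vertex tree takes a few lines.

The tools are classical. Averaging $h'$ along segments is the device of Noshiro and Warschawski \cite{Nos,War}. Lemma \ref{lem:matrix} is a weak form of the strip estimate of Crouzeix and Delyon \cite{CD}; we prove it directly, by a quadratic estimate of the kind used in \cite{Kato,McI}. For related mapping properties of the Fuss-Catalan function see \cite{LP}. The factorization of a loop vertex into two traces of resolvents comes from \cite{KRS1}, and the pruning and counting of trees are standard in the LVE \cite{R07,KRS2}. What we add is the use of positivity, and of Cauchy's inequality in the matrix variable, in place of the explicit analysis of the vertices.

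\section{Hermitian Case}
\label{sec:model}

Fix an integer $p\ge2$. Let $\cH$ be the real space of $N\times N$ Hermitian matrices, with a basis $(E_\alpha)$ orthonormal for $\Tr(AB)$. Let $d\mu$ be the probability measure on $\cH$ with density proportional to $e^{-\frac N2\Tr H^2}$, so that each coordinate has variance $1/N$.\footnote{This is the covariance used in the tree amplitudes of \cite{KRS2}. Working instead with the weight $e^{-N\Tr(H^2+\lambda H^{2p})}$ amounts, after a rescaling of $H$, to replacing $\lambda$ by $2^{1-p}\lambda$ in every amplitude. Theorem \ref{main} therefore covers that convention too.} For $\lambda>0$ set
\begin{equation}
Z(\lambda,N):=\int d\mu(H)\,e^{-\frac N2\lambda\Tr H^{2p}},\qquad
F(\lambda,N):=\frac1{N^2}\log Z(\lambda,N).
\end{equation}

The Fuss-Catalan function $T=T_p$ is defined by
\begin{equation}
T(z)=1+zT(z)^p,\qquad T(0)=1. \label{FC}
\end{equation}
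This equation has a multiple root only at $z_p:=(p-1)^{p-1}/p^p$. Hence $T$ continues along rays from the origin to a holomorphic function on $\C\setminus[z_p,\infty)$. It has no zero, so it is positive on $(-\infty,z_p)$. It is not real elsewhere, because $z=(T-1)/T^p$. The principal square root $\sqrt T$ is therefore holomorphic, with positive real part. Put
\begin{equation}
h(u):=u\sqrt{T(-\lambda u^{2p-2})},\qquad
L(u,v):=\log\frac{h(u)-h(v)}{u-v},
\end{equation}
with $L(u,u)=\log h'(u)$. By \eqref{FC} we have $h^2+\lambda h^{2p}=u^2$. The substitution $H=h(K)$ thus leads to $Z=\int d\mu\,e^{\cS}$ (see Appendix \ref{app:free}), where
\begin{equation}
\cS(K):=\Tr_\otimes\log\frac{h(K)\otimes\one-\one\otimes h(K)}{K\otimes\one-\one\otimes K}
=\sum_{i,j=1}^N L(s_i,s_j) \label{action}
\end{equation}
and the $s_i$ are the eigenvalues of $K$. For complex $\lambda$ the action $\cS$ is defined by analytic continuation, whose existence is part of Lemma \ref{lem:scalar}.

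We now recall the forest formula of Brydges, Kennedy, Abdesselam and Rivasseau \cite{BK,AR}. Given a forest $\cF$ on $\{1,\dots,n\}$, attach a parameter $w_\ell\in[0,1]$ to each edge $\ell$. Put $x_{ii}=1$, and for $i\ne j$ let $x_{ij}$ be the smallest $w_\ell$ on the path from $i$ to $j$, or $0$ if there is no path. The matrix $x$ is positive semidefinite. Let $d\mu_{\cF,w}$ be the centered Gaussian measure on $(K_1,\dots,K_n)\in\cH^n$ under which the coordinates $K_i^\alpha$ and $K_j^\beta$ have covariance $x_{ij}\delta_{\alpha\beta}/N$, and write
\begin{equation}
\partial_\cF:=\prod_{(i,j)\in\cF}\Tr\Big[\frac{\partial}{\partial K_i}\frac{\partial}{\partial K_j}\Big]
=\prod_{(i,j)\in\cF}\sum_\alpha\frac{\partial^2}{\partial K_i^\alpha\,\partial K_j^\alpha}.
\end{equation}
If $\Phi$ is smooth, and $\Phi$ and each of its derivatives grow at most polynomially, the formula states that
\begin{equation}
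\int d\mu(K)\,\Phi(K,\dots,K)=\sum_\cF N^{-|\cF|}\int_{[0,1]^\cF}dw\int d\mu_{\cF,w}\;\partial_\cF\Phi, \label{BKAR}
\end{equation}
where $|\cF|$ is the number of edges. The LVE keeps the connected terms. With $\gT_n$ the set of trees on $\{1,\dots,n\}$, it is the series
\begin{equation}
\sum_{n\ge1}\frac1{n!}\sum_{\cT\in\gT_n}A_\cT,\qquad
A_\cT:=N^{-n-1}\int dw\int d\mu_{\cT,w}\;\partial_\cT\prod_{i=1}^n\cS(K_i). \label{LVE}
\end{equation}
The following is Theorem 2.1 of the arXiv version of \cite{KRS2}, with explicit constants.

\begin{theorem}\label{main}
Let $0<\epsilon<\pi$ and
\begin{equation}
\eta:=z_p\Big(\frac1{28}\sin\frac{\epsilon}{2p-2}\Big)^{2p-2}. \label{eta}
\end{equation}
For every $N\ge1$ and every $\lambda$ in the pacman domain
\begin{equation}
P(\epsilon,\eta):=\{0<|\lambda|<\eta,\ |\arg\lambda|<\pi-\epsilon\}
\end{equation}
we have
\begin{equation}
\sum_{n\ge1}\frac1{n!}\sum_{\cT\in\gT_n}|A_\cT|\le\Big(\frac{|\lambda|}{\eta}\Big)^{\frac1{2p-2}}<1. \label{mainbound}
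\end{equation}
The sum of \eqref{LVE} is analytic in $P(\epsilon,\eta)$ and equals $F(\lambda,N)$ for $0<\lambda<\eta$.
\end{theorem}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

Let $\lambda\in P(\epsilon,\eta)$. Choose a number $\delta$, and define a strip $\Omega$, by
\begin{equation}
7\le\delta\le7\Big(\frac{\eta}{|\lambda|}\Big)^{\frac1{2p-2}},\qquad
\Omega:=\{u\in\C:\ |\im u|<4\delta\}. \label{delta}
\end{equation}
The largest $\delta$ will give \eqref{mainbound}. The value $\delta=7$, which is allowed for all $\lambda$ at once, will give analyticity. The form of the interaction enters the estimates only through the first lemma.

\begin{lemma}\label{lem:pos}
The function $h$ is holomorphic in $\Omega$, and $\re h'>0$ there.
\end{lemma}

\begin{proof}
Suppose that $z=-\lambda u^{2p-2}$ lies on the cut $[z_p,\infty)$. Changing the sign of $u$ if necessary, we may take $|\arg u|\le\pi/2$. Then $(2p-2)|\arg u|\ge\pi-|\arg\lambda|>\epsilon$, so
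\[
|\im u|\ge\Big(\frac{z_p}{|\lambda|}\Big)^{\frac1{2p-2}}\sin\frac{\epsilon}{2p-2}\ge4\delta .
\]
Hence $h$ is holomorphic in $\Omega$.

Differentiating \eqref{FC} gives $[p-(p-1)T]\,T'=T^{p+1}\neq0$. Thus $T\ne\frac p{p-1}$ and
\begin{equation}
\frac{zT'}{T}=\frac{T-1}{p-(p-1)T}. \label{ODE}
\end{equation}
We claim that $|T|<\frac p{p-1}$ in the whole cut plane. If not, some ray from the origin has a first point at which $|T|=\frac p{p-1}$. The radial derivative of $\log|T|$ is nonnegative there, that is $\re(zT'/T)\ge0$. This contradicts \eqref{ODE}, since at that point
\[
\re\big[(T-1)\big(p-(p-1)\overline T\big)\big]=(2p-1)\Big(\re T-\frac p{p-1}\Big)<0 .
\]
Finally \eqref{ODE} gives $h'=\sqrt T\,[1+(p-1)zT'/T]=\sqrt T/[p-(p-1)T]$, whence
\[
\re\frac1{h'}=\Big(\frac p{|T|}-(p-1)\Big)\re\sqrt T>0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:scalar}
With the principal logarithm, $L$ is holomorphic in $\Omega\times\Omega$ and
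\begin{equation}
|\partial_uL(u,v)|\le\frac1\delta\qquad\text{for }|\im u|\le2\delta,\ v\in\Omega. \label{Lbound}
\end{equation}
For $\delta=7$ it is jointly holomorphic in $(\lambda,u,v)\in P(\epsilon,\eta)\times\Omega\times\Omega$.
\end{lemma}

\begin{proof}
Since $\Omega$ is convex,
\[
Q(u,v):=\frac{h(u)-h(v)}{u-v}=\int_0^1h'\big(tu+(1-t)v\big)\,dt
\]
has positive real part. This proves both statements on holomorphy. Next let $q$ be any holomorphic function with positive real part in the disk of center $u$ and radius $2\delta$. The function $(q-q(u))/(q+\overline{q(u)})$ has modulus less than $1$ and vanishes at $u$. By the Schwarz lemma
\begin{equation}
\frac{|q'(u)|}{|q(u)|}\le\frac{|q'(u)|}{\re q(u)}\le\frac1\delta . \label{schwarz}
\end{equation}
Taking $q=Q(\cdot,v)$ gives \eqref{Lbound}.
\end{proof}

We now pass from numbers to matrices. We write $\|\cdot\|$ for the operator norm and include the factor $1/2\pi i$ in the symbol $\oint$. Consider the open tube
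\begin{equation}
\cU:=\{K+X:\ K\in\cH,\ X\in M_N(\C),\ \|X\|<\delta\}.
\end{equation}

\begin{lemma}\label{lem:matrix}
Every $M\in\cU$ has its spectrum in $\{|\im u|<\delta\}$. If $\phi$ is holomorphic in $\Omega$ and $|\phi(u)|\le B$ for $|\im u|\le2\delta$, then $\|\phi(M)\|\le2B$.
\end{lemma}

\begin{proof}
Write $M=K+X$ and $R_u=(u-K)^{-1}$. If $|\im u|\ge\delta$ then $\|R_uX\|<1$, so $u-M$ is invertible and
\[
(u-M)^{-1}-R_u=R_uW_uR_u,\qquad W_u:=X(\one-R_uX)^{-1}.
\]
The left side is $O(|u|^{-2})$ at infinity. In Cauchy's formula we may therefore stretch a rectangular contour into the two lines $\im u=\pm2\delta$:
\[
\phi(M)-\phi(K)=\oint_{|\im u|=2\delta}du\;\phi(u)\,R_uW_uR_u .
\]
On these lines $\|W_u\|\le2\delta$. Diagonalizing $K$, we find for every unit vector $\xi$
\[
\int_\R\|R_{t\pm2i\delta}\,\xi\|^2\,dt=\int_\R\frac{dt}{t^2+4\delta^2}=\frac{\pi}{2\delta}.
\]
As $R_u^\dagger=R_{\bar u}$, the Cauchy-Schwarz inequality on each of the two lines gives, for unit vectors $\xi$ and $\xi'$,
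\[
\big|\langle\xi',[\phi(M)-\phi(K)]\xi\rangle\big|\le2\cdot\frac{B}{2\pi}\cdot2\delta\cdot\frac\pi{2\delta}=B .
\]
It remains to add $\|\phi(K)\|\le B$.
\end{proof}

The last two lemmas together bound a loop vertex of any degree. Below, $D^d$ denotes the $d$-th differential in the matrix variable, a complex multilinear map.

\begin{lemma}\label{lem:vertex}
The action $\cS$ extends holomorphically to $\cU$. Define its normalized gradient $G:\cU\to M_N(\C)$ by $D\cS(M)[Y]=N\Tr\big(G(M)Y\big)$. Then $\|G\|\le4/\delta$ on $\cU$, and for $K\in\cH$, $d\ge0$ and $Y_1,\dots,Y_d\in M_N(\C)$,
\begin{equation}
\big\|D^dG(K)[Y_1,\dots,Y_d]\big\|\le\frac4\delta\;d!\,\Big(\frac e\delta\Big)^d\prod_{k=1}^d\|Y_k\| . \label{cauchy}
\end{equation}
\end{lemma}

\begin{proof}
For $M\in\cU$ with eigenvalues $s_j$, counted with algebraic multiplicity, set
\begin{equation}
\cS(M)=\sum_{i,j}L(s_i,s_j)=\oint du\oint dv\;L(u,v)\,\Tr\frac1{u-M}\,\Tr\frac1{v-M}. \label{double}
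\end{equation}
Both integrals run over any rectangle in $\Omega$ around the spectrum. The rectangle can be kept fixed when $M$ varies slightly, so $\cS$ is holomorphic, and hence so is $G$. The derivative of $\Tr(u-M)^{-1}$ in the direction $Y$ is $\Tr[(u-M)^{-2}Y]$. Using the symmetry of $L$ we obtain
\begin{equation}
G(M)=\frac2N\sum_{j=1}^N\phi_j(M),\qquad\phi_j(u):=\partial_uL(u,s_j). \label{gradient}
\end{equation}
Lemmas \ref{lem:scalar} and \ref{lem:matrix} give $\|\phi_j(M)\|\le2/\delta$, hence $\|G(M)\|\le4/\delta$.

For \eqref{cauchy} we may assume $d\ge1$ and $\|Y_k\|=1$. The function $G(K+\sum_kt_kY_k)$ is holomorphic and bounded by $4/\delta$ in the polydisk $|t_k|<\delta/d$. By Cauchy's inequality its derivative $\partial_{t_1}\cdots\partial_{t_d}$ at the origin has norm at most $(4/\delta)(d/\delta)^d$. We conclude with $d^d\le e^dd!$.
\end{proof}

\begin{lemma}\label{lem:tree}
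If $\cT$ has $n\ge2$ vertices, of degrees $r_1,\dots,r_n$, then for all $K_1,\dots,K_n\in\cH$
\begin{equation}
N^{-n-1}\Big|\partial_\cT\prod_{i=1}^n\cS(K_i)\Big|\le\Big(\frac4\delta\Big)^n\Big(\frac e\delta\Big)^{n-2}\prod_{i=1}^n(r_i-1)!\,. \label{treebound}
\end{equation}
The same bound holds for $|A_\cT|$.
\end{lemma}

\begin{proof}
Root the tree at a leaf $o$, and let $c$ be the neighbor of $o$. Working towards the root, assign to each vertex $i\ne o$, with children $j_1,\dots,j_{r_i-1}$, the matrix
\[
Y_i:=D^{r_i-1}G(K_i)[Y_{j_1},\dots,Y_{j_{r_i-1}}].
\]
In particular $Y_i=G(K_i)$ if $i$ has no child. Each edge of $\cT$ carries a sum over an index $\alpha$, and every complex matrix $Y$ satisfies
\begin{equation}
\sum_\alpha\Tr(YE_\alpha)\,E_\alpha=Y. \label{complete}
\end{equation}
By induction and multilinearity, the $n_i$ vertices formed by $i$ and its descendants contribute $N^{n_i}\Tr(Y_iE_\alpha)$, where $\alpha$ is the index of the edge from $i$ to its parent. Summing over the index of the last edge gives
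\[
\partial_\cT\prod_{i=1}^n\cS(K_i)=N^n\Tr\big(G(K_o)Y_c\big).
\]
The trace has modulus at most $N\|G(K_o)\|\,\|Y_c\|$. Applying \eqref{cauchy} once at each vertex and using $\sum_i(r_i-1)=n-2$ proves \eqref{treebound}. The bound passes to $A_\cT$ because $dw$ and $d\mu_{\cT,w}$ are probability measures.
\end{proof}

By Cayley's formula there are $(n-2)!/\prod_i(r_i-1)!$ trees with given degrees. The number of degree sequences is $\binom{2n-3}{n-1}\le4^{n-2}$. Since $16e<49\le\delta^2$, we find
\begin{equation}
\sum_{n\ge2}\frac1{n!}\sum_{\cT\in\gT_n}|A_\cT|
\le\frac{16}{\delta^2}\sum_{n\ge2}\frac1{n(n-1)}\Big(\frac{16e}{\delta^2}\Big)^{n-2}
\le\frac{16}{\delta^2}. \label{sum}
\end{equation}

\section{The $n=1$ tree}
\label{sec:one}

The only amplitude left is $A_{\cT_\emptyset}=N^{-2}\int d\mu\,\cS$.

\begin{lemma}\label{lem:one}
We have $|\cS(K)|\le\frac{2N}\delta\Tr|K|$ for $K\in\cH$, and $|A_{\cT_\emptyset}|\le2/\delta$.
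\end{lemma}

\begin{proof}
The function $L$ is symmetric and $L(0,0)=\log h'(0)=0$. So \eqref{Lbound} gives $|L(s,s')|\le(|s|+|s'|)/\delta$ for real $s$ and $s'$, which is the first bound. The second follows from
\[
\int d\mu\,\frac1N\Tr|K|\le\Big(\int d\mu\,\frac1N\Tr K^2\Big)^{1/2}=1. \qedhere
\]
\end{proof}

Together with \eqref{sum}, this bounds the left side of \eqref{mainbound} by $2/\delta+16/\delta^2\le7/\delta$. The largest $\delta$ allowed in \eqref{delta} gives \eqref{mainbound}.

Now take $\delta=7$. By Lemma \ref{lem:scalar} and \eqref{double}, $\cS$ is jointly holomorphic in $P(\epsilon,\eta)\times\cU$, so the integrand of each $A_\cT$ is holomorphic in $\lambda$. Lemmas \ref{lem:tree} and \ref{lem:one} dominate these integrands independently of $\lambda$, and the majorant in \eqref{sum} is independent of $\lambda$ as well. Hence each $A_\cT$ is analytic, and \eqref{LVE} converges uniformly to an analytic function on $P(\epsilon,\eta)$. The routine identification of this function with $F$ is carried out in Appendix \ref{app:free}, and completes the proof of Theorem \ref{main}. \qed

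\appendix

\section{Appendix: Real Symmetric and Quaternionic Matrices}
\label{app:beta}

We treat together the two further ensembles considered in \cite{KRS2}. The upper sign refers to real symmetric matrices, with $\tau(M)=M^t$. The lower sign refers to quaternionic Hermitian matrices, written as complex matrices of even size $N$, with $\tau(M)=JM^tJ^{-1}$ and $J$ the standard symplectic matrix. In both cases $\cH$ is replaced by its $\tau$-fixed subspace $\cH_\pm$, of dimension $N(N\pm1)/2$, and we use the weight $e^{-\frac N4\Tr(H^2+\lambda H^{2p})}$. The coordinates now have Gaussian variance $2/N$, so each edge in \eqref{BKAR} and \eqref{LVE} acquires a factor $2$.

In the real case the Vandermonde determinant appears to the power $1$. In the quaternionic case there are $N/2$ double eigenvalues and it appears to the power $4$. The change of variables of Appendix \ref{app:free} therefore gives the action and the normalized gradient
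\begin{equation}
\cS_\pm(M)=\frac12\cS(M)\pm\frac12\Tr\log h'(M),\qquad
G_\pm(M)=\frac12G(M)\pm\frac1{2N}\frac{h''}{h'}(M).
\end{equation}
Inequality \eqref{schwarz} with $q=h'$ shows that $|h''/h'|\le1/\delta$ for $|\im u|\le2\delta$. By Lemmas \ref{lem:matrix} and \ref{lem:vertex} we get $\|G_\pm\|\le3/\delta$ on $\cU$, so \eqref{cauchy} holds for $G_\pm$ with $3/\delta$ in place of $4/\delta$.

For an orthonormal basis of $\cH_\pm$, identity \eqref{complete} holds on the complex space of $\tau$-fixed matrices. By \eqref{gradient}, $G_\pm(M)$ is a polynomial in $M$, with coefficients depending on $M$, so it is $\tau$-fixed whenever $M$ is. All the matrices $Y_i$ of Lemma \ref{lem:tree} are then $\tau$-fixed, and its proof applies. The trees with $n\ge2$ vertices contribute at most
\[
\frac{18}{\delta^2}\sum_{n\ge2}\frac1{n(n-1)}\Big(\frac{24e}{\delta^2}\Big)^{n-2}\le\frac{18}{\delta^2}\qquad\text{if }\delta\ge9 .
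\]
For $n=1$ we have $|\cS_\pm(K)|\le\frac{3N}{2\delta}\Tr|K|$, and the mean of $N^{-1}\Tr K^2$ is $(N\pm1)/N\le2$. This amplitude is thus at most $3/\delta$, and the total is at most $9/\delta$. Theorem \ref{main} follows for both ensembles, after replacing $28$ by $36$ in \eqref{eta} and $7$ by $9$ in \eqref{delta}.

\section{Appendix: The Jacobian and the Free Energy}
\label{app:free}

\begin{lemma}
For $0<\lambda<\eta$ the sum of \eqref{LVE} is $F(\lambda,N)$.
\end{lemma}

\begin{proof}
On the real line $h$ is real and odd, $h'>0$ and $h^2+\lambda h^{2p}=u^2$. So $h$ is a diffeomorphism of $\R$. Write $Z$ as an integral over eigenvalues by Weyl's formula, and call these eigenvalues $h(s_i)$. The weight becomes Gaussian in the $s_i$. The differentials and the squared Vandermonde determinant produce the extra factor
\[
\prod_ih'(s_i)\prod_{i<j}\Big(\frac{h(s_i)-h(s_j)}{s_i-s_j}\Big)^2=e^{\cS(K)},
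\]
which proves $Z=\int d\mu\,e^{\cS}$.

By Lemmas \ref{lem:vertex} and \ref{lem:one}, formula \eqref{BKAR} applies to $\Phi=\prod_i\cS(K_i)$. Replicas in different components of a forest are independent, so each term factorizes and
\[
\int d\mu\,\cS^n=\sum_{\Pi}\prod_{b\in\Pi}\kappa_{|b|},\qquad
\kappa_m:=N^2\sum_{\cT\in\gT_m}A_\cT ,
\]
where $\Pi$ runs over the set partitions of $\{1,\dots,n\}$. Equivalently, as formal power series in $t$,
\[
\int d\mu\,e^{t\cS}=\exp\sum_{n\ge1}\frac{t^n}{n!}\,\kappa_n .
\]
The left side is entire in $t$, because $\cS$ grows at most linearly. By \eqref{mainbound} the right side is holomorphic for $|t|<1$ and continuous for $|t|\le1$. The two sides therefore agree at $t=1$. All amplitudes are real for $\lambda>0$, so taking the real logarithm gives the result.
\end{proof}

\end{document}
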